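# Observation-Free Charging of Inhomogeneous Dicke Quantum Batteries with Optimal Time Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learned charging policies for a four-cell inhomogeneous Dicke battery reach 94%–98% of a full-state baseline when they observe all two-body correlations. This paper treats the same model analytically. We prove that a single bounded coupling pulse, using no observations, stores any fraction $q<1$ of the capacity as ergotropy for every disorder realization. We also determine how the minimal charging time scales with the number $N$ of cells. It is of order $N^{-1/2}$ for $q<q_*\approx0.7014$, and of order $N^{-1/4}$ for $q_*<q<1$. The lower bounds hold for every policy, including one that knows the full state and the disorder. Observation-free, piecewise-constant pulses attain both orders. It follows that the $\sqrt N$ speed-up near full charge, suggested by earlier numerical optimization of the detuning, cannot persist at large $N$. Coupling control does give a collective speed-up near full charge, with exponent exactly $1/4$.

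**Keywords:** Inhomogeneous Dicke quantum batteries; Ergotropy; Minimal charging time; Open-loop control

## I. Introduction

A quantum battery is useful if it can be charged quickly and if its energy can be recovered as work [1,2]. In the Dicke battery, $N$ two-level systems (TLSs) share a cavity that initially holds $N$ photons. A constant coupling charges it on a time scale $N^{-1/2}$ [3]. The resulting charge is only partial, and correlations with the cavity lock some of it [4].

Analytical work has addressed parts of this problem. There are general bounds on charging power [5], and a speed limit of order $N^{-1/2}$ for a coherent $N$-photon charger in the classical-field limit [6]. Under the rotating-wave approximation, complete inversion occurs when photons greatly outnumber the TLSs [7]. Recent proposals improve performance through dynamical modulation, parametric amplification or spin squeezing [8]. To our knowledge, the optimal scaling of the time needed for a nearly full charge in the Dicke model itself has not been determined.

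The closest results come from reinforcement learning. Erdman *et al.* [9] optimized uniform batteries with $N\le20$ and reached a single-cell ergotropy of about 87%. Their data suggest a charging time proportional to $N^{-1/2}$ under detuning control, and independent of $N$ under coupling control. Song *et al.* [10] added frequency disorder and partial observability at $N=4$. With all second-order correlations as input, their agent attains 94%–98% of the ergotropy found by a full-state agent. On disorder realizations not used for training, this ratio drops to 65%–87% (their Table 2).

Here we show that observations are needed neither for a nearly full charge nor for the optimal time scaling. We first reduce the short-time quantum dynamics to a family of classical pendulum equations, with an explicit error bound that is uniform over all controls. The reduction gives a ceiling of about 70% on the charge at times much shorter than $N^{-1/4}$. It also shows how to reach almost 100% at times of order $N^{-1/4}$.

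Section II defines the model, and Section III develops the reduction and the elementary pulses. Section IV proves and discusses the main results, and Section V concludes. The Appendix treats batteries of fixed size, including $N=4$.

## II. Inhomogeneous Dicke Battery and Charging Time

We use the Hamiltonian of Ref. [10], with $\hbar=1$ and no rotating-wave approximation:

$$
H(t)=H_B+\omega_c a^\dagger a+\lambda(t)SX,\qquad H_B=\sum_{j=1}^N\frac{\omega_j}{2}\big(\sigma_z^{(j)}+1\big). \tag{1}
$$

Here $S=\sum_j\sigma_x^{(j)}$ and $X=a+a^\dagger$. A *realization* is any choice of frequencies $\omega_j\in[\omega_-,\omega_+]$, where $\omega_->0$. A *pulse* is a piecewise smooth function with $|\lambda(t)|\le g$. The constants $g,\omega_c,\omega_\pm$ do not depend on $N$. Reference [10] takes $g=0.3$, $\omega_c=1$ and $[\omega_-,\omega_+]=[0.5,1.5]$.

The battery starts in its ground state $|G\rangle$. Unless stated otherwise, the cavity starts in the Fock state $|N\rangle$. The stored energy is $E=\langle H_B\rangle$. The ergotropy $\mathcal E$ is $E$ minus the lowest energy reachable by a unitary acting on the battery. We define the capacity and a collective rate by

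$$
W=\sum_j\omega_j,\qquad \Gamma=(g^2\omega_cW)^{1/4}.
$$

Thus $\Gamma$ is of order $N^{1/4}$. The minimal charging time for a given realization is

$$
\tau_N(q)=\inf\{\tau:\ \text{some pulse gives }\mathcal E(\tau)\ge qW\}.
$$

The agents of Refs. [9,10] read states or expectation values without disturbing the system. Each episode therefore applies some pulse, and lower bounds on $\tau_N$ hold for all such agents.

For a known realization, an optimal action sequence can also be replayed by a policy that reads only the clock. All four observation sets of Ref. [10] contain the clock, so they have the same optimum. This standard fact about deterministic control leaves two questions: how good the optimum is, and whether one pulse can serve all realizations.

We will use a quantitative form of the observation in Ref. [4] that little energy is locked in a large battery.

**Lemma 1.** For every pulse and every realization,

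$$
0\le E(\tau)-\mathcal E(\tau)\le\omega_+\log_2\!\big[e\big(1+(\sqrt N+gN\tau)^2\big)\big].
$$

*Proof.* Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of the battery state, and $\epsilon_1\le\epsilon_2\le\cdots$ those of $H_B$. Each of the integers $0,\dots,k-1$ has at most $\log_2k$ binary ones, so $\epsilon_k\le\omega_+\log_2k$. Since $\mu_k\le1/k$,

$$
E-\mathcal E=\sum_k\mu_k\epsilon_k\le-\omega_+\sum_k\mu_k\log_2\mu_k .
$$

The total state is pure, so this entropy equals the entropy of the cavity. At mean photon number $\bar n$ it is at most $\log_2[e(1+\bar n)]$. Finally, $\dot a=-i\omega_ca-i\lambda S$ gives $\sqrt{\bar n}\le\sqrt N+gN\tau$. ∎

## III. Analytical Framework for Charging Optimization

### A. Reduction to classical pendulum equations

For each $\alpha\in\mathbb C$, consider the real system

$$
\dot\varphi=2\lambda x,\qquad \dot s=-W\sin\varphi,\qquad \dot x=\omega_cy,\qquad \dot y=-\omega_cx-2\lambda s, \tag{2}
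$$

with $\varphi(0)=s(0)=0$ and $x(0)+iy(0)=2\alpha$. The variable $\varphi$ represents a common rotation of the TLSs about the $x$ axis, while $s$ and $x$ represent $S$ and $X$. The last two equations give

$$
x(t)=2\,\mathrm{Re}(\alpha e^{-i\omega_ct})-2\int_0^t\sin[\omega_c(t-t')]\,\lambda(t')s(t')\,dt'. \tag{3}
$$

Rigorous mean-field limits are known for Dicke models with couplings of order $N^{-1/2}$ [11]. We need an estimate for couplings of order one that holds for all pulses.

**Proposition 2.** Let the cavity start in any state $\rho_C$ of finite mean photon number, with Husimi function $Q(\alpha)=\langle\alpha|\rho_C|\alpha\rangle/\pi$. For every $N$, realization, pulse and $\tau$,

$$
\left|\frac{E(\tau)}W-\int Q(\alpha)\sin^2\frac{\varphi(\tau;\alpha)}2\,d^2\alpha\right|\le\frac\eta2\,e^{2\Gamma\tau}, \tag{4}
$$

where

$$
\eta=\max\left\{\sqrt{\frac{\omega_+}W},\ \frac{\omega_++8g}{2\Gamma},\ \frac{2\Gamma\sqrt N}W\right\}=O(N^{-1/4}).
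$$

*Proof.* By linearity we may take $\rho_C=|\chi\rangle\langle\chi|$. We may also assume $\eta e^{2\Gamma\tau}\le2$, since otherwise (4) is trivial. Write $If(t)=\int_0^tf$.

*a. Heisenberg equations.* Set

$$
Z=-\frac1W\sum_j\omega_j\big(\sigma_z^{(j)}-i\sigma_y^{(j)}\big).
$$

Then $\|Z\|\le2$ and $E/W=(1-\mathrm{Re}\langle Z\rangle)/2$. Each TLS obeys

$$
\dot\sigma_x=-\omega_j\sigma_y,\qquad \dot\sigma_y=\omega_j\sigma_x-2\lambda X\sigma_z,\qquad \dot\sigma_z=2\lambda X\sigma_y .
$$

Hence

$$
\dot Z=2i\lambda ZX+R,\qquad \dot S=-W\,\frac{Z-Z^\dagger}{2i}, \tag{5}
$$

where $R=(i/W)\sum_j\omega_j^2\sigma_x^{(j)}$ has norm at most $\omega_+$. The operator $X(t)$ satisfies (3) with $\alpha$ replaced by $a(0)$ and $s$ by $S$.

*b. Dependence on $\alpha$.* Differentiate (2) and (3) with respect to $\alpha$ at fixed $\bar\alpha$, and use $|\sin\omega_ct|\le\omega_ct$. This gives

$$
|\partial_\alpha\varphi|\le2gI|\partial_\alpha x|,\qquad|\partial_\alpha s|\le WI|\partial_\alpha\varphi|,\qquad|\partial_\alpha x|\le1+2g\omega_cI^2|\partial_\alpha s| .
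$$

Thus $|\partial_\alpha x|\le1+4\Gamma^4I^4|\partial_\alpha x|$, and iteration yields $|\partial_\alpha x|\le e^{2\Gamma t}$. Since $\eta\ge4g/\Gamma$, for $t'\le t\le\tau$ we have

$$
\big|\partial_\alpha[\varphi(t)-\varphi(t')]\big|\le\frac g\Gamma e^{2\Gamma\tau}\le\frac12. \tag{6}
$$

*c. Classical variables as operators.* Following Arthurs and Kelly [12], adjoin an auxiliary mode $b$ that does not evolve, and put $\hat\alpha=a(0)+b^\dagger$. This operator is normal, and its distribution in the state $|\chi\rangle|0\rangle$ is $Q$. Substituting $\hat\alpha$ for $\alpha$ turns $\varphi,s,x$ into commuting operators.

We have $[b,f(\hat\alpha)]=(\partial_\alpha f)(\hat\alpha)$ and $[a(0),f(\hat\alpha)]=(\partial_{\bar\alpha}f)(\hat\alpha)$. In particular, $e^{\pm i\varphi}$ preserves the set of two-mode vectors $\Xi$ of finite mean photon number. For such vectors, and for an operator $O$, define

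$$
\|\Xi\|_*=\|\Xi\|+2\|b\Xi\|,\qquad \|O\|_G=\sup_{\Xi\ne0}\frac{\|O\,|G\rangle\Xi\|}{\|\Xi\|_*}.
$$

Let $\zeta(t)$ be the larger of $\|Z(t)-e^{i\varphi(t)}\|_G$ and $\|Z^\dagger(t)-e^{-i\varphi(t)}\|_G$. Then $\zeta\le3$, and

$$
\zeta(0)\le\frac{(\sum_j\omega_j^2)^{1/2}}W\le\eta .
$$

Since $\|S(0)|G\rangle\|=\sqrt N$, Eqs. (2) and (5) give

$$
\|S-s\|_G\le\sqrt N+WI\zeta. \tag{7}
$$

The free terms of $X$ and $x$ differ by $b^\dagger e^{-i\omega_ct}+be^{i\omega_ct}$. Using $\|b^\dagger\Xi\|\le\|b\Xi\|+\|\Xi\|$, we obtain

$$
\|X-x\|_G\le1+2g\omega_cI^2\|S-s\|_G. \tag{8}
$$

*d. Closing the estimate.* Fix $t$ and let $\Xi_{t'}=e^{i[\varphi(t)-\varphi(t')]}\Xi$. By (6), $\|\Xi_{t'}\|_*\le2\|\Xi\|_*$. By (2) and (5),

$$
\frac d{dt'}\,Z(t')|G\rangle\Xi_{t'}=\big\{2i\lambda Z(t')[X(t')-x(t')]+R(t')\big\}|G\rangle\Xi_{t'} .
$$

Integrate over $[0,t]$, and repeat the argument for $Z^\dagger$ with the opposite phase. The result is

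$$
\zeta\le\zeta(0)+\omega_+t+8gI\|X-x\|_G .
$$

Inserting (7) and (8),

$$
\begin{aligned}
\zeta&\le\zeta(0)+(\omega_++8g)t+16g^2\omega_c\sqrt N\,\frac{t^3}{3!}+(2\Gamma)^4I^4\zeta\\
&\le\eta\left[1+2\Gamma t+\frac{(2\Gamma t)^3}{3!}\right]+(2\Gamma)^4I^4\zeta .
\end{aligned}
$$

Iteration gives $\zeta\le\eta e^{2\Gamma t}$. The vector $\Xi=|\chi\rangle|0\rangle$ has $\|\Xi\|_*=1$, and taking the expectation value in $|G\rangle\Xi$ proves (4). ∎

The disorder enters (2) only through the single number $W$.

### B. Ramp and twist pulses

Choose a nominal capacity $W_0\in[N\omega_-,N\omega_+]$, and set

$$
\Gamma_0=(g^2\omega_cW_0)^{1/4},\qquad\nu=\frac W{W_0},\qquad p=-\frac{\Gamma_0s}W,\qquad\xi=\frac{\mathrm{Re}\,\alpha}{\sqrt N}.
$$

Our protocols consist of two kinds of piecewise-constant blocks.

*a. Ramp.* Let $A$ be continuous and piecewise linear on $[0,1]$, with $A(0)=0$. A ramp lasts $T_1/\Gamma_0$. When a fraction $v$ of it has elapsed, the coupling is

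$$
\lambda=\frac{\Gamma_0A'(v)}{4T_1\sqrt N}.
$$

This is $O(N^{-1/4})$, so $|\lambda|\le g$ for large $N$. We associate with the ramp the map

$$
(\varphi,p)\mapsto\Big(\varphi+A(1)\xi,\ \ p+T_1\int_0^1\sin[\varphi+A(v)\xi]\,dv\Big). \tag{9}
$$

*b. Twist.* A twist lasts $T_2/\Gamma_0$. The coupling is $+g$ in the first quarter, $-g$ in the middle half and $+g$ in the last quarter. This is a short-time version of the geometric-phase construction of one-axis twisting [13]. We associate with it the map

$$
(\varphi,p)\mapsto\Big(\varphi-\frac{\nu T_2^3}{12}\,p,\ \ p\Big). \tag{10}
$$

Below, $\langle\cdot\rangle_\vartheta$ is the average over $\xi=\cos\vartheta$ with $\vartheta$ uniform on $[0,2\pi)$.

**Lemma 3.** Fix a finite sequence of blocks whose parameters $A,T_1,T_2$ do not depend on $N$. Let $\Phi(\xi,\nu)$ be the angle obtained by applying their maps in order to $(0,0)$. At the end of the sequence,

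$$
\mathcal E/W=\langle\sin^2(\Phi/2)\rangle_\vartheta+o(1)
$$

as $N\to\infty$, uniformly over realizations.

*Proof.* Fix $\delta>0$, and first consider $|\alpha|\le2\sqrt N$ with $|\xi|\ge\delta$. Implied constants may depend on $\delta$ and on the sequence. The total duration is $O(N^{-1/4})$, so (2) gives, in turn,

$$
s=O(N^{3/4}),\qquad x,y=O(N^{1/2}),\qquad x=2\sqrt N\xi+O(N^{1/4}).
$$

Within a block, let a subscript $0$ mark the starting values of $\varphi,s,y$. Let $\theta(t)$ be the integral of $\lambda$ from the start of the block.

In a ramp, $\theta=A(v)/(4\sqrt N)$ and $\int|\lambda|=O(N^{-1/2})$. Therefore $\varphi=\varphi_0+A(v)\xi+O(N^{-1/4})$. Integrating $\dot p=\Gamma_0\sin\varphi$ gives (9), with error $O(N^{-1/4})$.

In a twist, $|x|\ge\delta\sqrt N$ for large $N$. On any interval where $\lambda=\pm g$ is constant,

$$
\int\sin\varphi\,dt=\left[-\frac{\cos\varphi}{2\lambda x}\right]-\int\frac{\dot x\cos\varphi}{2\lambda x^2}\,dt=O(N^{-1/2}).
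$$

Hence $s=s_0+O(N^{1/2})$ throughout the twist, and $p$ changes by $O(N^{-1/4})$. It follows that $y=y_0-2\theta s_0+O(N^{1/4})$.

The function $\theta$ vanishes at both ends of the twist. It also satisfies $\int\theta\,dt=0$ and $\int\theta^2dt=g^2T_2^3/(48\Gamma_0^3)$. The change of angle is therefore

$$
2\int\dot\theta x\,dt=-2\omega_c\int\theta y\,dt=4\omega_cs_0\int\theta^2dt+O(N^{-1/4}),
$$

which is (10), with error $O(N^{-1/4})$.

Both maps are Lipschitz, so the final angle is $\Phi+O(N^{-1/4})$. For the Fock state, $Q=e^{-|\alpha|^2}|\alpha|^{2N}/(\pi N!)$. The phase of $\alpha$ is thus uniform, and $|\alpha|/\sqrt N\to1$ in probability. The excluded values of $\alpha$ have probability $O(\delta)+o(1)$, and $\Phi$ is uniformly continuous on compact sets. Proposition 2 and Lemma 1 give the claim when we let $N\to\infty$ and then $\delta\to0$. ∎

## IV. Results and Discussion

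### A. A ceiling on fast charging

Let $z_*\approx3.8317$ be the first positive zero of the Bessel function $J_1$. The function $J_0$ decreases on $[0,z_*]$ and has its global minimum at $z_*$. Put

$$
q_*=\frac{1-J_0(z_*)}2\approx0.7014 .
$$

**Theorem 1.** Let the cavity start in any mixture of Fock states with finite mean photon number. For every $N$, realization and pulse,

$$
\frac{\mathcal E(\tau)}W\le\frac{E(\tau)}W\le q_*+\frac{(\Gamma\tau)^4}{12}+\frac\eta2e^{2\Gamma\tau}. \tag{11}
$$

The bound also holds if $H_B$ in (1) is multiplied by a piecewise smooth control $d(t)$ with $|d|\le1$.

*Proof.* Let $\beta=\int_0^\tau\lambda e^{-i\omega_ct}dt$. From (3) and $|s(t)|\le Wt$,

$$
|\varphi(\tau)-4\,\mathrm{Re}(\alpha\beta)|\le4g^2\omega_cW\,\frac{\tau^4}{4!}=\frac{(\Gamma\tau)^4}6 .
$$

The function $\sin^2(\varphi/2)$ has slope at most $1/2$, and $Q$ does not depend on the phase of $\alpha$. Averaging over that phase in (4) gives

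$$
\left|\frac{E(\tau)}W-\int Q(\alpha)\,\frac{1-J_0(4|\alpha||\beta|)}2\,d^2\alpha\right|\le\frac{(\Gamma\tau)^4}{12}+\frac\eta2e^{2\Gamma\tau}. \tag{12}
$$

The integral is at most $q_*$, which proves (11). The control $d(t)$ only multiplies $R$ and the right-hand sides of the equations for $S$ and $s$. Every estimate above therefore remains valid. ∎

The bound does not depend on the photon number. Adding photons without a phase reference does not remove the ceiling.

### B. Observation-free protocols

For $0<\varepsilon<1$, define

$$
L=\ln\big(8\sqrt2\,\varepsilon^{-3/2}\big),\qquad T_\varepsilon=4\,(8L/9)^{1/4}.
$$

**Theorem 2.** For each $\varepsilon\in(0,1)$ there are positive constants $\delta_\varepsilon$ and $C_\varepsilon$ such that the following holds for all large $N$.

1. Given $W_0$, one pulse of duration $T_\varepsilon/\Gamma_0$ gives $\mathcal E\ge(1-\varepsilon)W$ for every realization with $|W/W_0-1|\le\delta_\varepsilon$.
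2. One pulse of duration $C_\varepsilon N^{-1/4}$ gives $\mathcal E\ge(1-\varepsilon)W$ for every realization in $[\omega_-,\omega_+]^N$.

Both pulses are piecewise constant, with a number of pieces independent of $N$.

For independent, identically distributed frequencies, part 1 applies with probability tending to one if $W_0$ is $N$ times the mean frequency.

*Proof of part 1.* The ceiling arises because the rotation angle is proportional to the random quadrature $\xi$. We use a ramp to make $p$ depend almost only on the sign of $\xi$. A twist then converts $p$ into a rotation by $\pm\pi$.

Set $A_0=\sqrt{\varepsilon/2}$ and $A_1=8/\varepsilon$, so that $L=\ln(A_1/A_0)$. With $\mathrm{Si}$ the sine integral,

$$
\int_0^1\sin(A_0e^{Lv}\xi)\,dv=\frac{\mathrm{Si}(A_1\xi)-\mathrm{Si}(A_0\xi)}L .
$$

Choose a ramp profile with $A(0)=A(1)=0$ that approximates $A_0e^{Lv}$ in $L^1[0,1]$, and follow the ramp by one twist. Take $T_1=(8L/9)^{1/4}$ and $T_2=3T_1$, so that $T_1+T_2=T_\varepsilon$ and $T_1T_2^3=24L$. By (9) and (10), $\Phi$ can be made uniformly as close as we wish to $\nu\Phi_0$, where

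$$
\Phi_0(\xi)=-2\,[\mathrm{Si}(A_1\xi)-\mathrm{Si}(A_0\xi)] .
$$

For $z>0$ we have $|\mathrm{Si}(z)|\le z$. Rotating the contour in $\int_z^\infty e^{it}dt/t$ also gives

$$
\Big|\frac\pi2-\mathrm{Si}(z)\Big|\le\left|\int_0^\infty\frac{e^{-t}\,dt}{z+it}\right|\le\frac1z .
$$

Consequently,

$$
|\cos(\Phi_0/2)|\le\min\{1,(A_1|\xi|)^{-1}\}+A_0|\xi| .
$$

With $\vartheta_1=\arcsin(1/A_1)$, the mean square of the first term is

$$
\frac2\pi\Big(\vartheta_1+\frac{\cot\vartheta_1}{A_1^2}\Big)\le\frac{1+2/\pi}{A_1}<\frac\varepsilon4 .
$$

The mean square of the second term is $A_0^2/2=\varepsilon/4$. The triangle inequality in $L^2$ gives $\langle\cos^2(\Phi_0/2)\rangle_\vartheta<\varepsilon$. This inequality is strict, so it survives a sufficiently accurate approximation of the profile and a sufficiently small $|\nu-1|$. Lemma 3 completes the proof. ∎

*Proof of part 2.* Take $W_0=N\omega_+$, so that $\nu\in[\omega_-/\omega_+,1]$. We make $\varphi$ follow a damped pendulum whose stable position is the charged state.

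*a. Reversing the force.* Choose $\delta\in(0,1)$ so that $|\cos\vartheta|<\delta$ has probability below $\varepsilon/3$. Choose an integer $D>1/\sin^2(\delta/2)$. On $[0,1/2]$, let $A$ take each value $k=1,\dots,D-1$ on an interval of length $(1-k/D)/(D-1)$. Extend it by $A(1-v)=-A(v)$. Fejér's identity gives

$$
m(\xi):=\int_0^1\cos[A(v)\xi]\,dv=\frac1{D-1}\left[\frac{\sin^2(D\xi/2)}{D\sin^2(\xi/2)}-1\right]<0\qquad(\delta\le|\xi|\le1).
$$

Replace $A$ by a continuous piecewise-linear profile with the same antisymmetry and zero endpoint values. If it is close enough in $L^1$, then $m$ stays negative on this compact set. There, in terms of $P=-p$, the two maps become

$$
\text{ramp: }P\mapsto P+T_1|m(\xi)|\sin\varphi,\qquad\text{twist: }\varphi\mapsto\varphi+\frac{\nu T_2^3}{12}P .
$$

*b. Producing damping.* Fix $r_1>0$ and a step $h$ such that $r_1/h$ is an integer. Start with a ramp having $A(v)=v$ and $T_1=h$, which gives $\varphi=\xi$ and $|P|\le h$. Then, for $k=0,\dots,r_1/h-1$, apply the ramp of step (a) with $T_1=he^{kh}$, followed by a twist with $T_2^3=12he^{-kh}$.

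These maps form a semi-implicit Euler scheme for

$$
\frac{dP}{dr}=e^r|m(\xi)|\sin\varphi,\qquad\frac{d\varphi}{dr}=\nu e^{-r}P .
$$

The vector field is smooth and Lipschitz on $0\le r\le r_1$, uniformly in $(\xi,\nu)$. As $h\to0$, the angle $\Phi$ therefore converges uniformly to $\varphi(r_1)$, where

$$
\varphi''+\varphi'=c\sin\varphi,\qquad\varphi(0)=\xi,\qquad\varphi'(0)=0,\qquad c=\nu|m(\xi)|>0 .
$$

*c. Convergence to the charged state.* The function $\mathcal L=\varphi'^2/(2c)+1+\cos\varphi$ satisfies $\mathcal L'=-\varphi'^2/c$ and $\mathcal L(0)<2$. The trajectory is thus confined to a compact set between two consecutive multiples of $2\pi$. The only equilibrium there is $\pi$ or $-\pi$, so LaSalle's invariance principle gives $\mathcal L(r)\downarrow0$.

By Dini's theorem, this convergence is uniform on the compact set $\delta\le|\xi|\le1$, $\omega_-/\omega_+\le\nu\le1$. Since $\cos^2(\varphi/2)\le\mathcal L/2$, we can choose $r_1$ and then $h$ so that $\cos^2(\Phi/2)<\varepsilon/3$ on that set. Hence $\langle\cos^2(\Phi/2)\rangle_\vartheta<2\varepsilon/3$ for all $\nu$. None of these choices depends on $N$, so Lemma 3 applies. ∎

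### C. Performance analysis

The preceding bounds determine the order of the minimal charging time on both sides of $q_*$.

**Theorem 3.** The following statements hold as $N\to\infty$, uniformly over realizations.

1. For $0<q<q_*$, let $z_q\in(0,z_*)$ solve $J_0(z_q)=1-2q$. Then
$$
\tau_N(q)=\frac{z_q+o(1)}{4g\sqrt N}.
$$
2. For $q_*<q<1$,
$$
\frac{[12(q-q_*)]^{1/4}-o(1)}{(g^2\omega_cW)^{1/4}}\ \le\ \tau_N(q)\ \le\ \frac{T_{1-q}}{(g^2\omega_cW)^{1/4}} .
$$

In each case, the order in $N$ is attained by one pulse that is independent of the realization.

*Proof.* Suppose $\tau\le z/(4g\sqrt N)$ with $z<z_*$. Equation (12) and Lemma 1 give

$$
\frac{\mathcal E}W=\frac{1-J_0(4\sqrt N|\beta|)}2+o(1),\qquad4\sqrt N|\beta|\le z .
$$

If $z<z_q$, this is below $q$ for all pulses once $N$ is large. If $z_q<z<z_*$, the constant pulse $\lambda=g$ of duration $z/(4g\sqrt N)$ has $4\sqrt N|\beta|\to z$ and exceeds $q$. This proves part 1.

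For part 2, fix $T$ with $T^4<12(q-q_*)$. Since $\eta\to0$, Eq. (11) excludes every $\tau\le T/\Gamma$ for large $N$. The upper bound is Theorem 2(1) with $W_0=W$. Theorem 2(2) supplies the pulse that is independent of the realization. ∎

Part 1 recovers the scaling of Ref. [3] and shows that no control improves its leading constant. Part 2 is the main result. For $q=0.99$ it gives

$$
1.36\le\Gamma\tau_N\le6.80
$$

at large $N$. With the parameters and the uniform disorder of Ref. [10], the minimal time for 99% of the capacity thus lies asymptotically between $2.4\,N^{-1/4}$ and $12.5\,N^{-1/4}$.

Small batteries also need no observations if a longer charging time is allowed.

**Theorem 4.** Suppose $\omega_+-\omega_-<2\omega_c$, as in Ref. [10]. For every $N\ge1$ and $\varepsilon>0$, one piecewise-constant pulse gives $\mathcal E\ge(1-\varepsilon)W$ for all realizations.

The proof is in the Appendix.

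### D. Discussion

*Observability.* The 94%–98% of Ref. [10] is measured against another learned policy, and it requires two-body correlations at every step. Theorems 2 and 4 are measured against the capacity, which no protocol can exceed. They need no readout and tolerate unknown disorder. By Theorem 3, knowledge of both the state and the disorder shortens the time to a fixed target $q\ne q_*$ by at most a constant factor at large $N$.

*Collective speed-up.* The detuning scheme of Ref. [9] multiplies $H_B$ by a control in $[0,7]$. Theorem 1 covers it after the frequencies are multiplied by seven. In a uniform battery, parity makes each single-cell state diagonal, so the single-cell ergotropy fraction is $\max\{0,2E/W-1\}$. At times $O(N^{-1/2})$ this fraction is asymptotically at most $2q_*-1\approx0.403$. The $\sqrt N$ speed-up near full charge seen for $N\le20$ is therefore a finite-size effect.

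The size-independent time seen in Ref. [9] under coupling control does not persist either. The pulses of Theorem 2 reach a single-cell ergotropy fraction of at least $1-2\varepsilon$ in time $O(N^{-1/4})$.

*Origin of the exponent.* Passing the ceiling requires the battery to act back on the field. In (2), this feedback passes through four integrations, $\varphi\to s\to y\to x\to\varphi$, with total gain at most $4\Gamma^4$. Consistently, $\sqrt2\,\Gamma$ is the strong-coupling growth rate of the unstable normal mode of the static Dicke model [14].

*Limitations.* Theorems 2 and 3 are asymptotic, and their pulses have segments that shorten as $N$ grows. Theorem 4 covers $N=4$ but does not restrict the duration. We do not claim a larger ergotropy at the particular horizon $\tau=5.6$ of Ref. [10].

As in that work, the system is closed and the work done by the control is unrestricted. In the reduced equations, each block changes the cavity amplitude by only $O(N^{1/4})$, so the modulation supplies most of the stored energy. Measurements with back-action lie outside the model.

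## V. Conclusions

We have determined the optimal scaling of the charging time for the inhomogeneous Dicke battery with bounded coupling. The exponent changes from $1/2$ to $1/4$ at the charge fraction $q_*\approx0.7014$. Above this threshold, one observation-free pulse reaches any fixed fraction below one for all disorder realizations, in a time that no full-state policy can improve in order.

Two questions remain open. (i) The prefactors in Theorem 3(2) do not match, and the optimal dependence on $1-q$ is unknown. (ii) The exponent may change if the modulation is forbidden to supply net energy.

## Appendix: Batteries of fixed size

We prove Theorem 4 with a chirped pulse. Combining averaging with adiabatic passage is an established method of ensemble control for finite-level systems [15]. The argument below includes the cavity mode and allows coinciding TLS frequencies.

*a. The pulse.* Put $\Omega_j=\omega_j+\omega_c$, and choose

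$$
\max\{\omega_+-\omega_c,\ \omega_c-\omega_-\}<f_1<\omega_c+\omega_-,\qquad f_2>\omega_c+\omega_+ .
$$

Let $M\ge1$ and $0<u\le\min\{1,g/2\}$. Apply $\lambda=2u\cos\Theta$, with $\dot\Theta=f=f_1+u^2t/M$, until $f=f_2$. The constants $c,C$ below may depend on $N$. They do not depend on the realization, on $u$ or $M$, or on the parameter $\delta$ introduced below.

Let $|B\rangle$ be the state in which the TLSs in the set $B$ are excited and the cavity holds $N+|B|$ photons. Let $\mathcal K$ be the span of these states, and put $B_f=\{j:\Omega_j<f\}$. We show that the system follows $|B_f\rangle$ up to a phase.

In the interaction picture the Hamiltonian is $uV$, where $V=\sum_ke^{i\gamma_k}O_k$. Each $O_k$ is a product of one $\sigma_\pm^{(j)}$ with $a$ or $a^\dagger$, and $\dot\gamma_k=\pm\omega_j\pm\omega_c\pm f$. The resonant part

$$
V_r=\sum_je^{i(\Omega_jt-\Theta)}\sigma_+^{(j)}a^\dagger+\text{h.c.}
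$$

preserves $\mathcal K$. All other terms have $|\dot\gamma_k|\ge c>0$.

Fix a positive $\delta$ smaller than $c$, $\omega_-$, $\omega_c$, $\omega_c+\omega_--f_1$ and $f_2-\omega_c-\omega_+$. Place open windows of half-width $\delta$ around the frequencies $\Omega_j$, $\omega_c$ and $|\omega_i\pm\omega_j|/2$, and merge those that overlap. This divides $[f_1,f_2]$ into at most $C$ intervals. At every endpoint, $|f-\Omega_j|\ge\delta$ for all $j$.

We estimate errors by Duhamel's formula. All trial vectors contain at most $2N+2$ photons, so the operators involved are bounded on them.

*b. Inside a window of length $\ell$.* Let $F=\sum e^{i\gamma_k}O_k/\dot\gamma_k$, summed over the nonresonant terms. Then $\dot F=i(V-V_r)+O(u^2)$. If a unit vector $\psi\in\mathcal K$ evolves under $uV_r$, the trial vector $(1-uF)\psi$ solves the full equation with a residual of norm at most $Cu^2$. The window lasts $M\ell/u^2$, so replacing $V$ by $V_r$ costs at most $C(u+M\ell)$.

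Let $n_j$ project on the excited state of TLS $j$. Remove the phases $\exp[i\sum_j(\Omega_jt-\Theta)n_j]$ and use $\sigma=f/u$ as the time variable. The evolution on $\mathcal K$ becomes $i\,d\psi/d\sigma=M\mathsf h\psi$, with

$$
\mathsf h=\sum_j\Delta_jn_j+\sum_j\big(\sigma_+^{(j)}a^\dagger+\text{h.c.}\big),\qquad\Delta_j=\frac{\Omega_j}u-\sigma .
$$

We claim that the gap above the ground state obeys

$$
\kappa\ge c\,\big(1+\min_j|\Delta_j|\big)\qquad\text{for all }\Delta\in\mathbb R^N,
$$

after decreasing $c$ if necessary. Weyl's inequality gives $\kappa\ge\min_j|\Delta_j|-C$, so it suffices to exclude a sequence along which $\kappa\to0$.

Pass to a subsequence on which every $\Delta_j$ converges in $[-\infty,\infty]$. Up to a common shift, the low eigenvalues converge to those of the compression in which each TLS with divergent $\Delta_j$ is frozen in its lower-energy state. The other eigenvalues diverge. After conjugation by $(-1)^{|B|}$, the compression is irreducible with nonpositive off-diagonal entries. Its lowest eigenvalue is simple by the Perron–Frobenius theorem, which excludes $\kappa\to0$.

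For a simple eigenvalue and $\mathsf h''=0$, Theorem 3 of Ref. [16] bounds the distance between the evolved and instantaneous eigenprojections by

$$
\frac1M\left[\sum_{\text{endpoints}}\frac{\|\mathsf h'\|}{\kappa^2}+7\int\frac{\|\mathsf h'\|^2}{\kappa^3}\,d\sigma\right].
$$

Here $\|\mathsf h'\|=N$, so the gap estimate bounds this by $C/M$. At the endpoints, the ground state is within $Cu/\delta$ of $|B_f\rangle$.

*c. Between windows.* Here $B_f=B$ is constant and every $|\dot\gamma_k|\ge\delta$. In this step, implied constants may depend on $M$ and $\delta$. Include all terms of $V$ in $F$. The trial vector $\psi=(1-uF+u^2F^2/2)|B\rangle$ has residual

$$
i\dot\psi-uV\psi=\tfrac12u^2[V,F]\,|B\rangle+O(u^3).
$$

Since $F^\dagger=-F$, the commutator is Hermitian. We remove its diagonal element by multiplying $\psi$ by a phase whose derivative is $O(u^2)$.

An off-diagonal term of $[O_k,O_l]|B\rangle$ either changes the photon number by two and flips no TLS, or flips two TLSs and preserves the photon number. Its frequency is $\Lambda$ or $\Lambda\pm2f$, where

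$$
|\Lambda|\in\{2\omega_c,\ \omega_i+\omega_j,\ |\omega_i-\omega_j|\}.
$$

The last value occurs only if exactly one of $i,j$ lies in $B$, and then $|\omega_i-\omega_j|\ge2\delta$. By the choice of windows, all these frequencies have modulus at least $2\delta$.

Integrate each such term by parts in Duhamel's formula. The backward propagator applied to a fixed basis state has derivative $O(u)$, and the interval lasts $O(u^{-2})$. The error on this interval is therefore $O(u)$.

*d. Total error.* Up to a phase, the final state differs from $|\{1,\dots,N\}\rangle$ by at most

$$
C\,(M^{-1}+M\delta)+O_{M,\delta}(u),
$$

uniformly over realizations. Choosing $M$, then $\delta$, then $u$ makes this arbitrarily small.

Replacing $\lambda$ by a step function $\tilde\lambda$ with $|\tilde\lambda|\le g$ adds an error of at most $N(2\sqrt N+2gN\tau+1)\|\lambda-\tilde\lambda\|_{L^1}$, which can also be made arbitrarily small. We can therefore achieve $E\ge(1-\varepsilon/2)W$. Flipping every TLS extracts $2E-W$, so $\mathcal E\ge(1-\varepsilon)W$. ∎
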